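# Depth Limits of Causal Trees for Individualized Treatment Effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the uniform error of a greedy causal tree depends on its depth $K$ in a randomized experiment with a constant treatment effect. We consider three splitting rules, with and without honesty, and the same construction sample is used at every level. The error is at least of order $n^{-b/2}$ with asymptotic probability at least $b\sum_{j<K}\log^j(1/b)/j!$, uniformly in $b\in(0,1)$ and $K$. Thus every polynomial rate fails with probability tending to one when $K\to\infty$, and the estimators are inconsistent in uniform norm once $K$ exceeds $(1+\epsilon)\log\log n$. For two of the six estimators, the result at such depths requires an atomless error distribution. The bound is exact for decision stumps, where we prove a conjecture of Cattaneo, Klusowski and Tian. A matching upper bound in a Gaussian model shows that its dependence on depth is optimal up to the constant multiplying $K$.

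## 1 Introduction

Causal trees adapt CART (Breiman et al., 1984) to the estimation of heterogeneous treatment effects (Athey and Imbens, 2016). They are often read leaf by leaf, so their worst error over the covariate space matters.

Cattaneo, Klusowski and Yu (2025), henceforth CKY, proved that this error can decay very slowly even when the effect is constant. For each $b\in(0,1)$, it exceeds a multiple of $n^{-b/2}$ with limiting probability at least $Cb$. Without honesty their threshold has an extra factor $\sqrt{\log\log n}$, and their best constant is $C=1/e$. The argument rests on the first split. Its probability bound therefore vanishes with $b$, does not improve with depth, and does not decide whether the estimators are consistent.

This paper follows the tree beyond the first split. The difficulty is that a child node is not a fresh sample: its observations are conditioned on having produced every earlier split. We show that this conditioning preserves the relevant symmetry between scales. Along the path that always enters the smaller child, the node at depth $K$ has about $n^{U_1\cdots U_K}$ observations, where the $U_k$ are independent and uniform on $(0,1)$.

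### 1.1 Contributions and Related Literature

We obtain three results. The first replaces $Cb$ in the main theorem of CKY by $\mathbb P(U_1\cdots U_K\le b)$, uniformly in $b$ and $K$. The second gives the exact limit laws of the first split and of the error exponent of a stump. The third shows that the resulting orders, $e^{-\Theta(K)}$ for the exponent and $\log\log n$ for the critical depth, cannot be improved under our assumptions.

The preference of CART for extreme splits goes back to Breiman et al. (1984); see also Ishwaran (2015). Cattaneo, Klusowski and Tian (2022) quantified it for one covariate and conjectured the uniform law in Theorem 2. They also found inconsistency at depth of order $\log\log n$ for a modified tree that draws new responses at each level. The idea of iterating small splits is theirs, and our contribution is to carry it out when the data are reused. Xu, Cai and Tan (2026) extend the first-split bound of CKY to weak signals. Related results on the location of a supremum appear in Samorodnitsky and Shen (2012) and Ferger (2025).

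From CKY we borrow the linearization of the criteria, the averaging argument for IPW leaves, and the occupancy argument for honest leaves. We resample constrained paths in the manner of Corwin and Hammond (2014). Lemma SA-1 uses the standard synchronous coupling of Langevin dynamics; see Funaki and Spohn (1997) and, for related bridge estimates, Conforti and von Renesse (2018).

### 1.2 Organization

Sections 2 and 3 give the estimators and assumptions. Section 4 states the results, Section 5 discusses them, and Section 6 concludes. The Supplemental Appendix contains the proofs.

## 2 Setup

We observe $(y_i,d_i,\mathbf x_i)$, $i\le n$, where $d_i\in\{0,1\}$, $\mathbf x_i\in\mathbb R^p$ and $y_i=y_i(d_i)$. The target is $\tau(\mathbf x)=\mathbb E[y_i(1)-y_i(0)\mid\mathbf x_i=\mathbf x]$, and $\xi=\mathbb P(d_i=1)$ is known.

### 2.1 CATE Estimator

Let $n(\mathsf t)$ be the number of observations in a node $\mathsf t$. Let $n_d(\mathsf t)$ and $\bar y_d(\mathsf t)$ be the size and mean of arm $d$ in that node.

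**Definition 1 (CATE Estimators).** The estimate $\hat\tau_{\mathtt{IPW}}(\mathsf t)$ is the average over $\mathsf t$ of $\tilde y_i=y_i(d_i-\xi)/\{\xi(1-\xi)\}$. The estimate $\hat\tau_{\mathtt{DIM}}(\mathsf t)$ is $\bar y_1(\mathsf t)-\bar y_0(\mathsf t)$. An undefined estimate is set to zero.

### 2.2 Tree Construction

**Definition 2 (Tree Construction).** A node is cut along one coordinate into $\mathsf t_L$ and $\mathsf t_R$. The rule $l\in\{\mathtt{IPW},\mathtt{DIM}\}$ and the rule $\mathtt{SSE}$ maximize, respectively,
$$
\frac{n(\mathsf t_L)n(\mathsf t_R)}{n(\mathsf t)}\big(\hat\tau_l(\mathsf t_L)-\hat\tau_l(\mathsf t_R)\big)^2
\quad\text{and}\quad
\sum_{d=0}^1\frac{n_d(\mathsf t_L)n_d(\mathsf t_R)}{n_d(\mathsf t)}\big(\bar y_d(\mathsf t_L)-\bar y_d(\mathsf t_R)\big)^2 .
$$
A split is valid if its criterion is defined. Ties are broken by a fixed order on pairs (coordinate, split index). In the tree of depth $K$, every node at depth less than $K$ that has a valid split is split. SSE trees use the DIM estimate in their leaves.

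### 2.3 Sample Splitting

**Definition 3 (Sample Splitting).** With no sample splitting (NSS), all $n_{\mathsf T}=n$ observations both construct the tree and estimate its leaves. With honesty (HON), disjoint samples of sizes $n_{\mathsf T}$ and $n_\tau=n-n_{\mathsf T}$ perform these tasks, where $\rho\le n_{\mathsf T}/n_\tau\le1/\rho$ for a fixed $\rho\in(0,1)$.

These are the six estimators of CKY. For any one of them, write $\mathcal E_{n,K}=\sup_{\mathbf x}|\hat\tau(\mathbf x)-\tau(\mathbf x)|$.

## 3 Assumptions

We use the model of CKY, with $p$ fixed.

**Assumption 1 (Data Generating Process).** The observations are i.i.d. and satisfy the following.

1. $y_i(d)=c_d+\varepsilon_i(d)$ for constants $c_0,c_1$, and $0<\xi<1$.
2. $d_i$, $\mathbf x_i$ and $(\varepsilon_i(0),\varepsilon_i(1))$ are independent.
3. The coordinates of $\mathbf x_i$ are independent and have continuous distributions.
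4. Each $\varepsilon_i(d)$ has mean zero, positive variance $\sigma_d^2$, and a finite moment generating function near zero.

Thus $\tau=c_1-c_0$. After a monotone transformation, we may take $\mathbf x_i$ uniform on $[0,1]^p$.

## 4 Main Results

Let $U_1,U_2,\ldots$ be independent and uniform on $(0,1)$, and put
$$
\Pi_K(b)=\mathbb P(U_1\cdots U_K\le b)=b\sum_{j=0}^{K-1}\frac{\log^j(1/b)}{j!}.
$$

**Theorem 1 (Uniform Accuracy).** Suppose Assumption 1 holds, and fix one of the six estimators and $\epsilon>0$. There are $c>0$ and $n_0$ such that, for all $n\ge n_0$, $K\ge1$ and $b\in(0,1)$,
$$
\mathbb P\big(\mathcal E_{n,K}\ge c\,n^{-b/2}\big)\ge\Pi_K(b)-\epsilon .
$$
For NSS-DIM and NSS-SSE, we require in addition either that one of $\varepsilon_i(0),\varepsilon_i(1)$ is atomless, or that $K\le(1-\epsilon)\log\log n$.

Uniformity in $b$ and $K$ gives the following consequences.

**Corollary 1.** Under the conditions of Theorem 1, let $K=K_n$.

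1. For fixed $b\in(0,1)$ and every $C>0$,
$$\liminf_n\mathbb P\big(\mathcal E_{n,K}\ge Cn^{-b/2}\sqrt{\log\log n}\big)\ge\liminf_n\Pi_K(b)\ge b .$$
2. If $K\to\infty$, then $1/\mathcal E_{n,K}=O_{\mathbb P}\big(\exp\{e^{-\theta K}\log n\}\big)$ for every $\theta\in(0,1)$.
3. If $(K-\log\log n)/\sqrt{\log\log n}\to\infty$, then $1/\mathcal E_{n,K}=O_{\mathbb P}(1)$.

To obtain these statements, apply Theorem 1 with an exponent slightly below $b$, with $b=e^{-\theta K}$, and with $b=1/\log n$, respectively. At $b=0.1$, the best probability bound in CKY is $0.037$. Ours is $0.1$ at depth one, $0.59$ at depth three, and $0.91$ at depth five.

Let $\hat\imath$ and $\hat\jmath$ be the index and coordinate of the root split.

**Theorem 2 (Decision Stumps).** Suppose Assumption 1 holds. For each splitting rule, $0<a<b<1$ and $j\le p$,
$$
\mathbb P(n^a\le\hat\imath\le n^b,\ \hat\jmath=j)\to\frac{b-a}{2p},
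$$
and the same holds with $n_{\mathsf T}-\hat\imath$ in place of $\hat\imath$. For all six estimators, $-2\log\mathcal E_{n,1}/\log n$ converges in distribution to $U_1$.

**Theorem 3 (Optimality in Depth).** Suppose Assumption 1 holds with $p=1$, $\xi=1/2$, $c_0=c_1=0$ and standard Gaussian errors. For NSS-IPW and HON-IPW there are $c,C>0$ such that, uniformly in $1\le K\le c\log\log n$,
$$
\mathbb P\big(\mathcal E_{n,K}\le\exp\{-e^{-CK}\log n\}\big)\ge1-2e^{-K}-o(1).
$$
Moreover, $\mathcal E_{n,K}\to0$ in probability for every sequence $K\le c\log\log n$.

In this model, therefore, $\log(1/\mathcal E_{n,K})=e^{-\Theta(K)}\log n$ for growing depths $K\le c\log\log n$. Uniform consistency is lost at a depth of exact order $\log\log n$.

## 5 Discussion

### 5.1 Shallow Trees and Regularization

The integrated squared error of these estimators is at most $2^K/n$ times a power of $\log n$ (CKY, Theorem 2). At depth $2\log\log n$ they thus have a nearly parametric integrated error while being inconsistent in uniform norm. Honesty does not prevent this. Stopping on a small impurity decrease, as analyzed by Xu, Cai and Tan (2026), produces different trees and is not covered by our bounds.

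### 5.2 Remaining Questions

We do not identify the best constant multiplying $K$, because Theorem 1 follows only one path of the tree. Theorem 3 shows that Theorem 1 is optimal in order, but it does not give an upper bound for every distribution.

The extra condition for NSS-DIM and NSS-SSE arises because the DIM estimate of a node is not an average of the estimates of its leaves. We do not know whether part 3 of Corollary 1 holds for these two estimators when both error laws have atoms.

## 6 Conclusion

Each additional level multiplies the logarithm of the node size along the smaller-child path by an asymptotically independent uniform variable. This remains true when the same observations select every split, and it limits uniformly consistent trees to depths of order $\log\log n$.

# Supplemental Appendix

## SA-1 Overview

### SA-1.1 Notation

For a node with $m$ construction observations, set
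$$
v=\log m,\qquad\lambda=\log v,\qquad\delta=e^{-\lambda^2},\qquad\underline t=\min(t,m-t).
$$
Primes denote the same quantities for a size $m'$. All sizes exceed a large constant. We repeatedly use $v^A\ll\delta^{-c}\ll\exp(v^{c'})$ for fixed $A,c,c'>0$. An event holds *w.o.p.* (with overwhelming probability) if it fails with probability $O(v^{-A})$ for every $A$. Constants may depend on $p$, $\rho$ and the law of $(d_i,y_i(0),y_i(1))$.

Each observation has a centered *mark* $\zeta_i\in\mathbb R^s$ with identity covariance. For IPW, $\zeta_i=(\tilde y_i-\tau)/\mathrm{sd}(\tilde y_i)$. For DIM and SSE,
$$
\zeta_i=\Big(\frac{d_i\varepsilon_i(1)}{\sigma_1\sqrt\xi},\ \frac{(1-d_i)\varepsilon_i(0)}{\sigma_0\sqrt{1-\xi}},\ \frac{d_i-\xi}{\sqrt{\xi(1-\xi)}}\Big).
$$
Define $L:\mathbb R^s\to\mathbb R^q$ and $\beta\in\mathbb R^q$ as follows.

- IPW: $Ly=\mathrm{sd}(\tilde y_i)\,y$ and $\beta=1$.
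- DIM: $Ly=\sigma_1y_1/\sqrt\xi-\sigma_0y_2/\sqrt{1-\xi}$ and $\beta=1$.
- SSE: $Ly=(\sigma_1y_1,\sigma_0y_2)$ and $\beta=(\xi^{-1/2},-(1-\xi)^{-1/2})$.

If the marks of a node sum to $T$, its NSS estimation error is $\Delta=\beta\cdot LT/m+O(|T/m|^2)$ for small $|T/m|$.

Let $G(r,V)$ be the square root of the criterion when the first $r$ marks sum to $V$. Set $G=-\infty$ for invalid splits. Put $u=V/r$ and $\tilde u=(T-V)/(m-r)$. When $u$ and $\tilde u$ are small, the split is valid, and expanding the arm means and arm fractions gives
$$
G(r,V)=\sqrt{r(m-r)/m}\;\big|L(u-\tilde u)+R(u,\tilde u,r/m)\big|. \tag{1}
$$
Here $R$ is smooth and vanishes to second order at $u=\tilde u=0$.

Suppose $|T|\le Cv^{40}\sqrt m$. If $\underline r\ge\delta^{-4}$ and $|V-rT/m|\le v^{20}\sqrt{\underline r}$, then (1) gives
$$
G(r,V)=\frac{|L(V-rT/m)|}{\sqrt{r(m-r)/m}}+O(v^{80}/\sqrt{\underline r}). \tag{2}
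$$
Let $\omega_r=\min(r^{1/10},v^{50})$ and let $r_1$ be a large constant. If $r_1\le r\le\delta m$ and $|y|\le\omega_r$, then
$$
G(r,\sqrt r\,y)=|Ly|+O\big(r^{-3/10}+v^{50}\sqrt{r/m}\big). \tag{3}
$$
Finally, if $r\le\sqrt m$ and $|V|\le v^{50}\sqrt r$, bounding each arm mean by $C|V|$ gives
$$
G(r,V)\le C\sqrt r\,(|V|+1). \tag{4}
$$

### SA-1.2 Proof Strategy

Given the earlier splits, the ordering of the marks in a node is uniform subject to constraints on its partial sums. Near either end of the node, these constraints are approximately convex and invariant under Brownian scaling. The maxima of $G$ over blocks of equal logarithmic length are then nearly i.i.d., so the winning block is nearly uniform. We show that the smaller child inherits constraints of the same form, with failure probabilities that are summable along the path.

## SA-2 Technical Lemmas

We use the following standard facts.

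**(F1)** Hoeffding's inequality for bounded variables also holds for sampling without replacement (Hoeffding, 1963).

**(F2)** Sample $r$ points without replacement from a centered population of size $N$ with bounded fourth moments and covariance tending to $\Sigma$. If $r\to\infty$ and $r/N\to\kappa$, the partial sum process divided by $\sqrt r$ converges weakly to the centered Gaussian process with covariance $(t\wedge t'-\kappa tt')\Sigma$ (Rosén, 1964; Billingsley, 1968, §24).

**(F3)** Independent uniforms $W_i$ and independent Brownian bridges $B_i$ can be coupled so that
$$
\max_{k\le N}\sup_t\Big|\sum_{i\le k}\big(\mathbb 1\{W_i\le t\}-t-B_i(t)\big)\Big|\le(C\log N+x)\log N
$$
except with probability $Ce^{-cx}$ (Komlós, Major and Tusnády, 1975, Theorem 4).

**(F4)** If $X$ is Gaussian, possibly conditioned on a convex set, and $\Phi$ is convex, then $z\mapsto\log\mathbb P(\Phi(X)\le z)$ is concave (Prékopa, 1973; Borell, 1974).

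**(F5)** Consider a Brownian bridge on an interval made of $J$ pieces, on each of which $\underline t$ varies by at most a factor of two. Let $\phi$ be a path with the same end values, and let $w\le1$. The bridge stays within $w\sqrt{\underline t}$ of $\phi$ with probability at least $\exp\{-\int|\dot\phi-\mu|^2-CJ/w^2\}$, for any constant vector $\mu$. This follows from the Cameron–Martin formula and the Brownian small-ball estimate.

**Lemma SA-1 (Coupling).** Let $X$ and $X'$ be Brownian bridges in $\mathbb R^s$ on the same interval, possibly with different end values. Condition each on lying in the closed convex set $C_t$ at every time $t$, and suppose both events have positive probability. Then they can be coupled so that $|X_t-X'_t|$ is at most the linear interpolation of its two end values.

*Proof.* Work first on a finite grid. Replace the constraint at $t_i$ by the weight $e^{-\Phi_i}$, where $\Phi_i=\kappa\,\mathrm{dist}(\cdot,C_{t_i})^2$. The resulting law is stationary for
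$$
dX_i=\{(\mathcal DX)_i-\nabla\Phi_i(X_i)\}\,du+\sqrt2\,dB_i,\qquad
(\mathcal DX)_i=\frac{X_{i+1}-X_i}{t_{i+1}-t_i}-\frac{X_i-X_{i-1}}{t_i-t_{i-1}}.
$$
Drive both systems by the same noise and put $Z=X-X'$. Since $\nabla\Phi_i$ is monotone, the right derivative of $|Z_i|$ is at most $(\mathcal D|Z|)_i$. By the comparison principle for the discrete heat equation, $\limsup_u|Z_i|$ is at most the stated interpolation.

Strong convexity makes both systems converge to their stationary laws. Let $u\to\infty$, then let $\kappa\to\infty$. Finally, refine the grid through a countable dense set of times that determines the constraint. Weak limits of the couplings retain the bound. ∎

**Lemma SA-2 (Strong Approximation).** Uniformly order $N\in[m/2,m]$ marks that are bounded by $2v^2$ and have empirical covariance within $m^{-1/3}$ of the identity. Their partial sums $V_r$ can be coupled with a standard Brownian bridge $X$ from $0$ to $V_N$ so that, except with probability $e^{-v^{23}}$,
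$$
|V_r-X_t|\le v^C\{1+\min(r,N-r)\}^{1/4}\qquad\text{whenever }|r-t|\le1.
$$

*Proof.* Label the marks in increasing order for IPW, and in lexicographic order of $(d_i,\varepsilon_i(d_i))$ otherwise. Then $i\mapsto\zeta_i$ has total variation $O(v^2)$. Generate the random ordering from uniforms $W_i$.

By (F3) and summation by parts, $\sum_i(\zeta_i-\bar\zeta)\mathbb 1\{W_i\le t\}$ is uniformly within $v^C$ of $\sum_i(\zeta_i-\bar\zeta)B_i(t)$. Evaluate this at the $r$th order statistic, which is within $v^C\{1+\min(r,N-r)\}^{1/2}/N$ of $r/N$. The Brownian modulus of continuity gives the stated error. Replacing the empirical covariance by the identity gives a smaller error. ∎

## SA-3 Constrained Orderings

A *state* consists of $m$ marks with sum $T$ and sets $A_1,\ldots,A_{m-1}\subset\mathbb R^s$. An ordering is *admissible* if its partial sums satisfy $V_r\in A_r$ for all $r$. The law of the state is uniform on admissible orderings. Reading the ordering backwards gives the constraints $A_r^*=T-A_{m-r}$.

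A *shape* is a set $D=\{g_D\le0\}$, where
$$
g_D(y)=\max\{-1,\ -a\cdot Ly,\ |Ly|-\eta\},\qquad|a|=1,\quad\eta\in[2,\infty].
$$
The middle entry may be absent, in which case conditions involving $a$ are omitted. We say that $A_r$ *matches* $D$ within $\epsilon$ on radius $\omega$ if, for every attainable sum $\sqrt r\,y$ with $|y|\le\omega$,
$$
g_D(y)<-\epsilon\ \Longrightarrow\ \sqrt r\,y\in A_r\ \Longrightarrow\ g_D(y)\le\epsilon .
$$

Let $\mathcal F$ consist of the monomials of degree at most four in $\zeta$, together with finitely many indicators chosen in Section SA-5. Fix $z_0$ so that $\mathbb P(|\zeta|>z)\le e^{-3\sqrt z}$ for $z\ge z_0$. The constants $c_*$ and $C_*$ below are fixed in Lemma SA-3.

**Definition SA-1.** A state is *good* if the following hold.

- **(G1)** $|\sum_i\{f(\zeta_i)-\mathbb Ef\}|\le v^{40}\sqrt m$ for every $f\in\mathcal F$.
- **(G2)** There is a shape $D\ni T/\sqrt m$ that $A_r$ matches within $r^{-1/4}+\delta$ on radius $\omega_r$, for $r_1\le r<m$. For $r\le\sqrt m$, the set $A_r$ contains every attainable $\sqrt r\,y$ with $|y|\le C_*$ and $a\cdot Ly\ge c_*$.
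- **(G3)** For $1\le r\le\delta m$, the set $A_r^*$ matches a shape $D^*$ within $(r/m)^{1/3}+\delta^2$ on radius $v^{50}$. Either $D^*=\mathbb R^s$, or $|LT|=\eta\sqrt m$ and $D^*=\{a^*\cdot Ly\ge0\}$ with $a^*=LT/|LT|$.
- **(G4)** For every integer $z\ge z_0$, the fraction of marks with $|\zeta_i|>z$ is at most $\exp\{-(2-1/\lambda)\sqrt z\}$.

Condition (G4) implies $\max_i|\zeta_i|\le2v^2$. An unconstrained state satisfying (G1) and (G4) is good. For i.i.d. marks, these two conditions hold with probability tending to one. For (G4), use the law of large numbers for bounded $z$ and Markov's inequality for the remaining $z$.

We combine the constraints at the two ends into the convex function
$$
\mathsf g_t(w)=\begin{cases}\sqrt{t/\underline t}\;g_D(w/\sqrt t),&t\le m-\lfloor\delta m\rfloor,\\[2pt] g_{D^*}\big((T-w)/\sqrt{m-t}\big),&\text{otherwise.}\end{cases}
$$
It is Lipschitz with constant $C/\sqrt{\underline t}$. For $\underline r\ge\delta^{-4}$ and $|w-rT/m|\le v^{20}\sqrt{\underline r}$, conditions (G2) and (G3) give
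$$
\mathsf g_r(w)<-\delta^{1/4}\ \Longrightarrow\ w\in A_r\ \Longrightarrow\ \mathsf g_r(w)\le\delta^{1/4}. \tag{5}
$$

Call the times $m2^{-i}$ and $m-m2^{-i}$, $i\ge1$, *knots*. There is a path $\gamma$, linear between knots, such that
$$
|\gamma(t)-tT/m|\le C\sqrt{\underline t},\qquad\mathsf g_t(\gamma(t))\le-1/2. \tag{6}
$$
To construct it, take $y\in D$ and $\kappa\le1$. Moving $Ly$ toward $\eta a/2$ produces $y'$ with $|y'-y|\le C\kappa$ and $g_D(y')\le-\kappa$. If $a$ is absent, move toward $0$; if $\eta=\infty$, move in the direction $a$.

At each knot, apply this with $y=\sqrt t\,T/m\in D$ and $\kappa=\sqrt{\underline t/t}$, and set $\gamma(t)=\sqrt t\,y'$. Interpolation is justified because $\sqrt t\,g_D(w/\sqrt t)$ is jointly convex in $(t,w)$. Near the right end, also use $-a^*\cdot L(T-w)\le|Lw|-\eta\sqrt t$.

**Lemma SA-3 (Cost of Conditioning).** Under (G1)–(G3), a fraction at least $m^{-C}$ of all orderings is admissible.

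*Proof.* By (G1), there is $c_0'>0$ such that, for every unit vector $a$, a fraction at least $c_0'$ of the marks satisfies $a\cdot L\zeta\ge c_0'$ and $|\zeta|\le1/c_0'$. Let $r_2$ be a large constant. Choose the first $r_2$ marks from this class, and the last $r_2$ from the class for $a^*$. This has probability bounded below. It also ensures $a\cdot L(V_{r_2}-\gamma(r_2))\ge0$, and the analogous inequality at the right end.

From each end, now require the walk to follow $\gamma$, shifted by this bounded offset, within $\sqrt{\underline r}/(4\|L\|)$. Reveal successive dyadic blocks until a small fixed fraction of the marks has been used. Require each block to finish within half the tolerance.

By the fourth-moment bound, the remaining population keeps a nondegenerate covariance. Its centered sum is controlled by the position of the walk. After rescaling, the target paths are uniformly Lipschitz. Hence (F2), compactness and the full support of the Gaussian limit give each block conditional probability at least $c>0$. The same holds for the final middle block, which is a bridge. There are $O(v)$ blocks, so the total probability is at least $m^{-C}$.

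For $r\le\sqrt m$, these paths satisfy $a\cdot LV_r\ge c_*\sqrt r$ and $|V_r|\le C_*\sqrt r$ for suitable constants $c_*,C_*$. They are therefore admissible there by (G2). Condition (G3) treats the right end, and (5) and (6) treat the middle. ∎

In particular, an event of probability at most $e^{-v^2}$ for a uniform ordering is w.o.p. absent under the law of a good state.

**Lemma SA-4 (Gaussian Approximation).** Consider a good state and put $r_0=\lceil\delta^{-4}\rceil$. W.o.p. there are $r_L,r_R\in[r_0,2r_0]$ and a process $X$ with the following properties.

(a) Given the first $r_L$ and last $r_R$ marks, $X$ is a Brownian bridge from $(r_L,V_{r_L})$ to $(m-r_R,V_{m-r_R})$, conditioned on $\mathsf g(X):=\sup_t\mathsf g_t(X_t)\le0$.

(b) W.o.p., the following three bounds hold:
$$
|V_r-rT/m|\le v^{10}\sqrt{\underline r}\ \ \text{for all }r;\qquad
|V_r-X_t|\le\delta^{1/2}\sqrt{\underline t}\ \ \text{for }|r-t|\le1;
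$$
$$
\mathsf g_r(V_r)\le-\delta^{1/20}\ \ \text{for }\underline r\ge2r_0 .
$$

(c) If $I$ lies between consecutive knots and $\underline t\ge\delta^{-5}/2$ on $I$, then
$$
\mathbb P\Big(\sup_{t\in I}|X_t-tT/m|/\sqrt{\underline t}>z\Big)\le Ce^{-cz^2}.
$$

*Proof.* The first bound in (b) follows from (F1) and Lemma SA-3.

Let $r_L$ be the first $r\ge r_0$ with $\mathsf g_r(V_r)<-v^{-3}$. If $r_L>2r_0$, then (5) forces $|\mathsf g_r(V_r)|\le v^{-3}$ throughout $[r_0,2r_0]$. Apply Lemma SA-2 to a uniform ordering and inspect $\lceil v^3\rceil$ equally spaced times in this interval. After normalization, each Gaussian step has scale $v^{-3/2}$ and must land in a slab or spherical shell of width $O(v^{-3})$. Each step does so with conditional probability at most $1/2$. By Lemma SA-3, $r_L\le2r_0$ w.o.p. Define $r_R$ symmetrically.

Condition on these two end segments. Since $r_L$ and $r_R$ are stopping times, the middle ordering is uniform subject to its constraints. Couple an unconstrained middle ordering to an unconstrained bridge $X$ by Lemma SA-2.

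Join the two end values linearly to $\gamma$, at the first knots beyond distance $4r_0$ from each end. By convexity, the resulting path has $\mathsf g\le-cv^{-3}$. Its energy is $O(v^{20})$. Thus (F5) gives
$$
\mathbb P(\mathsf g(X)\le-cv^{-3})\ge e^{-v^{21}}. \tag{7}
$$
By (F4) and (7), for $\epsilon\le\delta^{1/30}$,
$$
\mathbb P(|\mathsf g(X)|\le\epsilon)\le\epsilon v^{25}\,\mathbb P(\mathsf g(X)\le0). \tag{8}
$$

Outside an event of probability $Ce^{-v^{23}}$, the coupling bound holds and $|X_t-tT/m|\le v^{12}\sqrt{\underline t}$. By (5), admissibility and $\{\mathsf g(X)\le0\}$ can then differ only when $|\mathsf g(X)|\le2\delta^{1/4}$. Hence conditioning the joint law on these two events gives laws within $\delta^{1/5}$ in total variation. This proves (a) and the second bound in (b). The third bound follows from (8) with $\epsilon=2\delta^{1/20}$.

For (c), let $\phi(t)$ be the $L^k$ norm of $X_t-tT/m$, where $k\ge1$. Take consecutive knots $t_-<t<t_+$ and write $t=\theta t_-+(1-\theta)t_+$. Given $X_{t_\pm}$, use Lemma SA-1 to compare $X$ with the constrained bridge whose end values are $\gamma(t_\pm)$. By (6) and (F5), that bridge is conditioned on an event of probability at least $c$. Therefore
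$$
\phi(t)\le\theta\phi(t_-)+(1-\theta)\phi(t_+)+C\sqrt{k\underline t}.
$$
The function $\psi(t)=\sqrt{t(m-t)/m}$ exceeds its interpolation between $t_\pm$ by at least $c\sqrt{\underline t}$. Thus $\phi-C'\sqrt k\,\psi$ is convex on the knots.

At the two outermost knots used above, (7) gives $\phi\le v^{12}\sqrt{kr_0}$. It follows that $\phi(t)\le C\sqrt{k\underline t}$ at knots with $\underline t\ge\delta^{-5}/4$. One more application of the coupling bounds the $L^k$ norm of the supremum in (c) by $C\sqrt k$. This proves the tail bound. ∎

**Lemma SA-5 (End Segments).** For a good state, w.o.p. the following holds simultaneously for all $m'$ with $v^{1/3}\le v'\le(1-\lambda^{-2})v$. The first $m'$ marks, with the sets $A_1,\ldots,A_{m'-1}$, satisfy (G1)–(G3) with left shape $D$ and right shape $\mathbb R^s$. They also satisfy (G4) if $v'\ge\sqrt v$. The same holds for the last $m'$ marks read backwards, with left shape $D^*$.

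*Proof.* By (F1) and Lemma SA-3, w.o.p. every sum of $f\in\mathcal F$ over the first $m'$ marks is within $v^{10}\sqrt{m'}$ of $m'$ times the average of $f$ in the state. Let $\mathcal G$ be the event that this holds, together with the first and third bounds of Lemma SA-4(b). Since $v\le v'^3$ and $m'/m\le e^{-v/\lambda^2}$, condition (G1) holds on $\mathcal G$.

Condition (G2) is inherited because the tolerances increase and the radii decrease. For the last $m'$ marks it follows from (G3). The third bound in Lemma SA-4(b) puts the normalized segment sum inside the relevant shape, with margin $\delta^{1/20}$.

A displacement considered in the new condition (G3) changes this normalized sum by at most $v^C\sqrt{\delta'}\le v^C\delta^{1/18}$. This is smaller than the margin, so every such displacement is admissible. Thus (G3) holds with shape $\mathbb R^s$. All these conclusions survive replacing one mark of the segment by another mark of the state.

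For (G4), we first prove that, for each label $i$ and each $r\le m/3$,
$$
\mathbb P(i\text{ is among the first }r,\ \mathcal G)\le e^{Cv^{1/3}}r/m. \tag{9}
$$
Let $r_3=\lceil e^{v^{1/3}}\rceil$ and fix a position $j$ in the middle third. Suppose $i$ occupies a given position in $(r_3,m/3]$. Swapping it with position $j$ changes partial sums by $O(v^2)$, so the result is admissible on $\mathcal G$. This map is injective.

Suppose instead that $i$ is among the first $r_3$ positions. Make the same swap and forget the order of the first $r_3$ marks. Each resulting class has at most $r_3\cdot r_3!$ preimages. By Lemma SA-3 applied to the modified segment, it contains at least $r_3^{-C}r_3!$ admissible orderings, all with $i$ at position $j$. Averaging both comparisons over $j$ proves (9).

Now suppose $v'\ge\sqrt v$. Passing from $m$ to $m'$ relaxes the bound in (G4) by a factor at least $\exp(\lambda^{-4}\sqrt z)$. If $\sqrt z\le v'/10$, the old bound is at least $m'^{-1/5}$. In that case (F1) and Lemma SA-3 show that the fraction increases by at most $v^{10}m'^{-1/2}$, which suffices.

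If $\sqrt z>v'/10$, apply (9) and Markov's inequality at dyadic $r$, for each $z\le2v^2$. W.o.p. the fraction increases by a factor at most $2\exp(v^{2/5})$. This is smaller than $\exp(\lambda^{-4}\sqrt v/10)$. The right end is treated identically. ∎

**Lemma SA-6 (Very Small Splits).** For a good state and any fixed $c,A>0$, with probability $1-O(\lambda^{-A})$ we have $G(r,V_r)\le c\sqrt\lambda$ whenever $\underline r\le\delta^{-5}$.

*Proof.* It suffices to treat one end. Put $m_{(0)}=m$ and $m_{(i+1)}=\lceil\exp\sqrt{v_{(i)}}\rceil$. Stop at the first $I$ with $v_{(I)}\le\lambda^{1/2000}$. Condition successively on the sets of the first $m_{(i)}$ marks. By Lemma SA-5, these are good states. Since $v_{(I)}\ge\lambda^{1/4000}$, all exceptional events in Lemmas SA-4 and SA-5 have total probability $O(\lambda^{-A})$.

At level $i<I$, apply Lemma SA-4 and (3) on the range $\delta_{(i)}^{-5}\le r\le\delta_{(i)}m_{(i)}$, where the linear term is negligible. Consecutive ranges overlap. Each meets $[1,\delta^{-5}]$ in $O(\lambda^2)$ knot intervals, and there are $O(\log\lambda)$ levels. Hence $G\le c\sqrt\lambda$ on all these ranges, except with probability $O(\lambda^3e^{-c'\lambda})$.

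At level $I$ we have $|V_r|\le v_{(I)}^{41}\sqrt r$. Use (4) for $r\le v_{(I)}^{410}$ and (3) for larger $r$. This gives $G\le Cv_{(I)}^{451}=o(\sqrt\lambda)$. ∎

## SA-4 One Split

A *good configuration* consists of a box $\bar{\mathsf t}$ and $m$ marks, with the following law for the covariates. They are i.i.d. uniform on $\bar{\mathsf t}$, conditioned on the ordering along one coordinate, read in one direction, being admissible for a good state. The $p$ orderings are then independent, and at most one is not uniform. They are also independent of the sorted coordinate values.

**Proposition SA-1.** Split a good configuration, and let $m'$ be the size of its smaller child.

(i) We have $\sup_{x\in[0,1]}|\mathbb P(v'\le xv)-x|\le C\lambda^{-4}$.

(ii) There is a $\sigma$-field $\mathcal C$ that determines the marks of this child and a box $\bar{\mathsf t}'$ containing it. With probability at least $1-C\lambda^{-2}$,
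$$
\lambda^{-2}\le\frac{v'}v\le1-\lambda^{-2},\qquad
\Big|\log\frac{m\,\mathrm{vol}(\bar{\mathsf t}')}{m'\,\mathrm{vol}(\bar{\mathsf t})}\Big|\le\lambda^{-2},\qquad
|\Delta(\text{child})|\ge\frac{\delta^{1/7}}{\sqrt{m'}},
$$
and the law of the child given $\mathcal C$ is within $\lambda^{-2}$ in total variation of a good configuration on $\bar{\mathsf t}'$.

*Proof.* Apply Lemma SA-4 independently to each coordinate.

*Step 1: Independent blocks.* A *ray* is one of the $2p$ processes $X_t$ or $T-X_{m-t}$, restricted to $\delta^{-5}\le t\le\delta^2m$. Write $X$ for any ray. Its constraint is $X_t\in\sqrt t\,D$ for a fixed shape $D$. By (2), the criterion on the ray is w.o.p. $|LX_t|/\sqrt t+O(\delta^{1/3})$.

Divide the range of $\log t$ into $N=\lceil\lambda^4\rceil$ equal blocks. The *core* of a block is what remains after removing length $2\lambda^2$ at each end. Given the values at the block endpoints, the blocks are independent constrained bridges.

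Fix $y^\circ$ with $g_D(y^\circ)=-1$ and $|y^\circ|\le C$. By Lemma SA-1, couple each block to the constrained bridge with end values $\sqrt t\,y^\circ$. W.o.p. the two differ by at most $v^C\delta\sqrt t$ on the core. Thus the core maxima of $G$ are within $O(\delta^{1/3})$ of independent variables $M_{\mathrm{ray},\mathrm{block}}$. By Brownian scaling, the laws of these variables do not depend on the block.

*Step 2: The maximum is large.* Take a ray with shape $D^*$, choosing any unit vector $a^*$ if $D^*=\mathbb R^s$. Condition on its values at the times $t_i=4^i\delta^{-5}$. The variables
$$
a^*\cdot L\big(X_{2t_i}-\tfrac23X_{t_i}-\tfrac13X_{4t_i}\big)
$$
are independent. Each stochastically dominates a centered Gaussian of variance at least $ct_i$, because the probability of staying in the half-space increases with $a^*\cdot LX_{2t_i}$. There are at least $cv$ such variables, so w.o.p. one exceeds $c\sqrt{\lambda t_i}$. Consequently the winning value $h$ of $G$ satisfies $h\ge c\sqrt\lambda$.

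*Step 3: The winning block.* The indices with $\underline r\ge\delta^{-5}$ that lie outside the cores meet $O(\lambda^6)$ knot intervals. By Lemma SA-4(c) and Lemma SA-6, with probability $1-O(\lambda^{-4})$ every candidate outside the cores has $G\le h/2$.

By (F5), each $M$ satisfies $\mathbb P(M\le C)\ge m^{-C}$. By (F4), an interval of length $\epsilon$ above $C+1$ therefore has probability $O(v\epsilon)$ under the law of $M$. It follows that the largest $M$ exceeds all the others by at least $\delta^{1/4}$, except with probability $O(\lambda^{-4})$.

The split then falls in the core belonging to the largest $M$. By exchangeability, that block is uniform on $\{1,\ldots,N\}$ and independent of the winning ray. This proves (i) and the first bound in (ii).

*Step 4: The error in the child.* Let $T'$ be the sum of the child's marks. If $q=1$, then $|\beta\cdot LT'|\ge\sqrt{m'}$ by Step 2, which suffices.

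Suppose $q=2$. Put $e=\beta/|\beta|$ and $Y_t=LX_t/\sqrt t$ on a ray. Call the ray *exceptional* if some $t$ satisfies $|Y_t|\ge\sup|Y|-\delta^{1/4}$ and $|e\cdot Y_t|\le\delta^{1/8}$.

Shift $X$ so that $Y$ becomes $Y+\theta e$ on the ray, tapering the shift over one dyadic interval at each end. This shift has energy $O(\theta^2v)$. By the Cameron–Martin formula, (7) and (8), it changes the constrained law by $O(\delta^{1/21})$ in total variation when $0\le\theta\le\delta^{1/20}$.

Suppose the shifts $\theta_1$ and $\theta_2$ are both exceptional. Evaluate each shifted path at the time witnessing the other, and add the two inequalities for the squared suprema. When $\sup|Y|\le v^{13}$, which holds w.o.p., this gives
$$
(\theta_1-\theta_2)^2\le Cv^{13}\delta^{1/4}+2\delta^{1/8}|\theta_1-\theta_2|.
$$
Thus the exceptional shifts lie in an interval of length $v^C\delta^{1/8}$. Averaging over $\theta\in[0,\delta^{1/20}]$ shows that w.o.p. no ray is exceptional. The expansion of $\Delta$ now gives the third bound in (ii).

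*Step 5: The split coordinate.* Orient the winning coordinate so that the child consists of the first $m'$ points, and call this set $S$. Let $\mathcal C$ record the winning coordinate, the side, the set $S$, and all covariates of points outside $S$.

Define $\bar{\mathsf t}'$ by cutting $\bar{\mathsf t}$ at the $(m'+1)$th order statistic. This order statistic is independent of the orderings, so Chebyshev's inequality gives the volume bound.

Given $\mathcal C$, the value $h=G(m',T')$ is fixed. The covariates in $S$ are i.i.d. uniform on $\bar{\mathsf t}'$, conditioned on one event for each coordinate. For the winning coordinate, this event is admissibility for
$$
A_r'=A_r\cap\{V:G(r,V)\le h\},\qquad r<m',
$$
with strict inequality where the tie rule requires it.

We check that this state is good. Lemma SA-5 gives (G1) and (G4), and verifies (G2) and (G3) for the sets $A_r$ alone. Put $\eta'=|LT'|/\sqrt{m'}$, so that $h-1\le\eta'\le\eta$. By (3),
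$$
\big|G(r,\sqrt r\,y)-h-(|Ly|-\eta')\big|\le r^{-1/4}+\delta'
$$
for $r_1\le r<m'$ and $|y|\le\omega_r'$. Hence the matching condition in (G2) holds with $\eta'$ in place of $\eta$. The second part of (G2) holds because (3) and (4) bound $G$ by a constant when $|y|\le C_*$, whereas $h\ge c\sqrt\lambda$.

For (G3), put $a'=LT'/|LT'|$ and expand (1) at $(m',T')$. The vector inside the norm, including its prefactor, has length $h\ge1$ there. Its derivative in $V$ is $m'^{-1/2}\{L+O(v^Cm'^{-1/2}+m'/m)\}$, and its derivative in $r$ is $O(v^C/m')$. For $1\le j\le\delta'm'$ and $|y|\le v'^{50}$, we obtain
$$
\sqrt{m'/j}\,\big\{h-G(m'-j,T'-\sqrt j\,y)\big\}=a'\cdot Ly+O\big(v^C\sqrt{j/m'}+v^C\sqrt{m'/m}\big).
$$
The error is smaller than $(j/m')^{1/3}+\delta'^2$. This is (G3) with the half-space determined by $a'$.

*Step 6: The other coordinates.* For each other coordinate, the conditioning event says that its ordering is admissible and loses to $h$. Resample that coordinate uniformly for the points in $S$. It suffices to show that the event still holds with probability $1-O(\lambda^{-4})$. Indeed, the conditional failure probability equals the total variation distance from the uniform law, and Markov's inequality then gives (ii).

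The winning and losing orderings are independent, and at least one is uniform. Hence the first and last $me^{-v/\lambda^2}$ points of the winning ordering occupy a uniformly random set of positions in the losing ordering. This set contains $S$. By Markov's inequality at dyadic $r$, w.o.p. at most $\delta^6r$ of the first $r$ points, and of the last $r$ points, belong to $S$, for every $r$.

The same holds after resampling. Here one uses that the expected number of resampled values below the $2r$th old order statistic is at most $2rm'/m$, and the symmetric bound at the other end.

Next apply (F1) and Lemma SA-3, with a union bound over the $2m$ end segments of the winning ordering. W.o.p., in both the old and the resampled ordering, any $k$ consecutive members of $S$, or of its complement, have sum $O(v^{40}\sqrt k)$.

Resampling therefore leaves $V_r$ unchanged for $\underline r<\delta^{-6}$, and changes it by $O(v^{40}\delta^3\sqrt{\underline r})$ elsewhere. By (5) and Lemma SA-4(b), the new ordering is admissible. By (2), its criteria change by $O(\delta)$. The old ordering lost by at least $\delta^{1/4}/2$ by Step 3, so the new ordering also loses. ∎

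## SA-5 Proofs of the Main Results

### SA-5.1 Proof of Theorem 1

*Iteration.* Let $\mathsf t_0$ be the root and let $\mathsf t_{k+1}$ be the smaller child of $\mathsf t_k$. Write $m_k$ for the construction size of $\mathsf t_k$, and put $\lambda_k=\log\log m_k$. Fix a large constant $\lambda_*$, and let $k_*$ be the first $k$ with $\lambda_k\le\lambda_*$.

The root is a good configuration with probability tending to one. Apply Proposition SA-1 repeatedly, each time maximally coupling the child to a good configuration. Stop at $k_*$, or earlier if the conclusions in (ii) or the coupling fail. Step $k$ fails with conditional probability at most $C\lambda_k^{-2}$.

By (i), the randomized probability transform of $m_{k+1}$ is a uniform variable $U_{k+1}$, independent of the past, that is within $C\lambda_k^{-4}$ of $\log m_{k+1}/\log m_k$. Extend this sequence independently after stopping. On a successful step,
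$$
\lambda_{k+1}=\lambda_k+\log U_{k+1}+O(\lambda_k^{-2}).
$$
Each step lowers $\lambda_k$ by at least one with conditional probability at least $1/4$. So the expected number of steps begun in any unit interval is at most four. Summing over the steps performed gives $\mathbb E\sum_k\lambda_k^{-2}\le C/\lambda_*$.

Put $\Gamma_k=-\log(U_1\cdots U_k)$. For large $\lambda_*$ and $n$, with probability at least $1-\epsilon$ no step fails and, for $1\le k\le k_*$,
$$
|\lambda_k-\log\log n+\Gamma_k|\le\epsilon,\qquad
|\Delta(\mathsf t_k)|\ge m_k^{-1/2-\epsilon},\qquad
\Big|\log\frac{n_{\mathsf T}\mathrm{vol}(\bar{\mathsf t}_k)}{m_k}\Big|\le\epsilon. \tag{10}
$$
Moreover, $\lambda_{k_*}\ge\lambda_*-2\log\lambda_*$, so all these nodes are as large as we wish.

Set $k=\min(K,k_*)$, $\mathsf t=\mathsf t_k$ and $m=m_k$. We claim that, with probability at least $1-C\epsilon$,
$$
\mathcal E_{n,K}\ge c\,m^{-1/2-\epsilon}. \tag{11}
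$$
The claim implies the theorem. Indeed, either $m\le M:=\exp(e^{\lambda_*})$, or $k=K$ and $\log m\le e^{\epsilon-\Gamma_K}\log n$. In both cases, (11) gives $\mathcal E_{n,K}\ge c'n^{-b/2}$ when $\Gamma_K\ge\log(1/b)+3\epsilon$. The density of $\Gamma_K$ is at most one, so this event has probability at least $\Pi_K(b)-3\epsilon$. It remains to prove (11) and rescale $\epsilon$.

*NSS-IPW.* The error $\Delta(\mathsf t)$ is a convex combination of the errors of the leaves below $\mathsf t$. Thus (10) gives (11).

*Honest estimators.* The cell $\mathsf t$ lies in $\bar{\mathsf t}_k$ and contains the bounding box of its construction points. In a good configuration, that bounding box has relative volume $1-O_{\mathbb P}(1/m)$. By (10), the volume of $\mathsf t$ is therefore of order $m/n$. With probability close to one, it contains at most $Cm$ estimation points. It contains at most $m$ leaves. Condition on the construction sample.

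Suppose some leaf has a share at least $m^{-1/2}$ of the volume of $\mathsf t$. With probability close to one, it receives at least $c\sqrt m$ estimation points. By the central limit theorem, its error is at least $c_\epsilon m^{-1/2}$ with probability at least $1-\epsilon$.

Otherwise, at least $\sqrt m/2$ leaves have share at least $1/(2m)$. Consider a Poisson number of estimation points with mean $n_\tau/2$, so that the leaf counts are independent. This shows that, with probability close to one, at least $c\sqrt m$ leaves receive two or more points.

Given the counts, each such leaf contains both arms with probability at least $2\xi(1-\xi)$. By the Paley–Zygmund inequality, its error is at least $cm^{-1/2}$ with probability bounded below. These events are independent across leaves, and (11) follows.

*NSS-DIM and NSS-SSE.* If $K\le k_*$, then $\mathsf t$ is a leaf and (10) applies. When $K\le(1-\epsilon)\log\log n$, this case has probability at least $1-\epsilon-o(1)$.

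Next suppose $k_*<K<k_*+M$. By (10), the number of $\Gamma_j$ below $\log\log n$ is then within $O_{\mathbb P}(1)$ of $K$. That number is Poisson with mean $\log\log n$, so this case has probability tending to zero, uniformly in $K$.

In the remaining case, the subtree below $\mathsf t$ is fully grown. Suppose, say, that $\varepsilon_i(1)$ is atomless. We show that some leaf has error at least a fixed $c>0$. By Lemma SA-3, it suffices to prove an exponentially small failure probability when the marks are uniformly permuted over fixed covariates.

There are at most $(4p)^J\binom mJ$ recursive partitions into $J$ cells, since a partition is specified by its tree, its coordinates and its cell sizes. In a cell with no valid split, the treatment sequence along the first coordinate changes value at most twice. There are at most $2\ell^2$ such sequences of length $\ell$.

A uniform treatment assignment is an i.i.d. Bernoulli assignment conditioned on an event of probability at least $1/(m+1)$. Hence, for some $\bar\xi<1$, the probability that the subtree has at most $\kappa m$ leaves is at most
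$$
(m+1)\sum_{J\le\kappa m}(4p)^J\binom mJ\Big(\frac{2m^2}{J^2}\Big)^J\bar\xi^{\,m}.
$$
This is exponentially small for a sufficiently small fixed $\kappa>0$.

A partition with more than $\kappa m$ cells has $J'=\lceil\kappa m/2\rceil$ cells of size at most $2/\kappa$. Fix such a partition and condition on the treatments. We need only consider partitions whose cells all contain both arms. Select one treated position in each of these $J'$ cells, and reveal all other marks. For the error in a selected cell to be at most $c$, its remaining treated error must lie in a specified interval of length $4c/\kappa$.

If every such interval contains at most $\varphi m$ treated errors, the probability that this happens in all $J'$ cells is at most $(\varphi m)^{J'}/J'!\le(2e\varphi/\kappa)^{J'}$. For a small fixed $\varphi$, this bound remains exponentially small after multiplication by the total number of partitions, which is at most $m(8p)^m$.

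Finally, partition $\mathbb R$ into finitely many intervals, each of probability at most $\varphi/3$ under the law of $\varepsilon_i(1)$. Include their indicators, multiplied by $d_i$, in $\mathcal F$. Choose $c$ so that an interval of length $4c/\kappa$ meets at most two of them. Condition (G1) then supplies the required bound $\varphi m$. This proves (11). ∎

### SA-5.2 Proof of Theorem 2

At the root, all $2p$ rays have shape $\mathbb R^s$. The variables $M_{\mathrm{ray},\mathrm{block}}$ in Proposition SA-1 are therefore i.i.d. The winning ray and block are independent and uniform, which proves the first statement.

By (11), $\mathcal E_{n,1}\ge c\,m_1^{-1/2-\epsilon}$ with probability arbitrarily close to one, for every $\epsilon>0$. Conversely, Lemma SA-4(b) and (G1) bound both NSS leaf errors by $(\log n)^Cm_1^{-1/2}$. Under honesty, both leaves contain at least $cm_1$ estimation points with probability tending to one, so their errors are $O_{\mathbb P}(m_1^{-1/2})$. Hence $-2\log\mathcal E_{n,1}/\log n-\log m_1/\log n\to0$ in probability. ∎

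### SA-5.3 Proof of Theorem 3

Write $n$ for the construction size. The partial sums $S_r$ of the ordered marks form a standard Gaussian random walk. Rescale $G$ so that $L=1$.

Condition on the first $k$ levels of the tree, and on the values of $S$ at all endpoints of their nodes. In a node at depth $k$, the walk is a Gaussian bridge constrained at integer times. An ancestor of size $m_A$ with winning value $h_A$ requires it to stay within $h_A\sqrt{r(m_A-r)/m_A}$ of that ancestor's chord, where $r$ is measured from the ancestor's left end. Thus the upper barrier is concave and the lower barrier is convex. In particular, each node's chord lies between all the barriers imposed by its ancestors.

We use two standard facts. First, raising a barrier or an end value raises a scalar constrained bridge stochastically (Corwin and Hammond, 2014, Lemmas 2.6 and 2.7; on a finite grid this is Holley's inequality). Second, a Brownian excursion $\mathbf e$ on $[0,m]$ is the norm of a three-dimensional Brownian bridge. Hence
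$$
\mathbf e_t/\sqrt{t(m-t)/m}=|Y_{\log(t/(m-t))}|,
$$
where $Y$ is a stationary three-dimensional Ornstein–Uhlenbeck process with correlation $e^{-|u|/2}$. Put $F_\ell(z)=\mathbb P(\sup_{[0,\ell]}|Y|\le z)$.

*Small splits.* By monotonicity, the walk minus its chord is dominated by an excursion, and so is its negative. For $1\le x\le m/2$, this gives
$$
\mathbb P\Big(\max_{\underline r\le x}G>z\Big)\le4\{1-F_{\log x+1}(z)\}. \tag{12}
$$

*The maximum.* For a node other than the root, let $\mu$ be the size of the smaller child of its parent, and put $\kappa=\log\mu$. Suppose that $\kappa\ge\sqrt{\log n}$ and that the parent's winning value lies in $[1,\log n]$. Suppose also that the chords of the node and its parent have slopes at most $\log n/\sqrt\mu$ in absolute value. The upper bounds hold for all nodes simultaneously with probability tending to one, by the bound $|S_j-S_i|\le3\sqrt{(j-i)\log n}$.

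Place the origin at the parent's split and direct time into the node. By symmetry, assume that the walk touches the parent's lower barrier there. Put $H=\lfloor\mu/\log^4n\rfloor$ and $\nu=3\log n/\sqrt\mu$. On $[0,H]$, the lower barrier is at least $-\nu r$. The upper barrier lies above the parent's chord, so it is at least $\sqrt\mu/2$.

Lower the two barriers to these values, and lower $S_H$ to $-\nu H$. After adding $\nu r$, we have a bridge from $0$ to $0$ that is constrained to be nonnegative at the integers. By the cycle lemma, this constraint has probability $1/H$. At a total variation cost $O(1/n)$, we may therefore remove the upper barrier and require the Brownian interpolation to stay above $-\log n$.

Now drop the integer constraints and lower the end values to $-\log n$. It follows that $S_r$ dominates $\mathbf e_r-\log n-\nu r$, where $\mathbf e$ is an excursion on $[0,H]$, up to probability $O(1/n)$. Restricting to $\log^{20}n\le r\le H/\log^{20}n$ makes the drift, offset and discretization errors negligible. For $z\le\log n$, we obtain
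$$
\mathbb P(\max G\le z)\le F_{\kappa/2}(z+\log^{-5}n)+O(1/n). \tag{13}
$$

*One step.* Let $(\log n)^{-1/8}\le\theta\le1/4$ and put $\ell=\theta\kappa+1$. Choose $z$ so that $F_\ell(z)=1-\sqrt\theta$. Then $2\le z\le\log n$. By (F4) and $F_\ell(1)\ge e^{-C\ell}$, we have $F_\ell(z+\log^{-5}n)\le1-\sqrt\theta/2$.

Use alternate intervals of length $\ell$ and the exponential mixing of $Y$. The right side of (13) is then at most
$$
(1-\sqrt\theta/2)^{\lfloor\kappa/(4\ell)\rfloor}+C\theta^{-1}e^{-\ell/2}+O(1/n)\le C\sqrt\theta .
$$
Let $\kappa'$ be the logarithm of the size of the node's smaller child, and let $h$ be its winning value. Combining (12) and (13) gives
$$
\mathbb P(\kappa'\le\theta\kappa\ \text{or}\ h<1\mid\text{past})\le C\sqrt\theta. \tag{14}
$$

*All paths.* Stop each path if one of the conditions imposed above fails. By (14) and a union bound, the probability that any node has $h<1$ or $\kappa'\le(\log n)^{-1/8}\kappa$ is at most $C2^K(\log n)^{-1/16}$. This is $o(1)$ for $K\le c\log\log n$ with $c$ small.

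Truncate each decrement $\{\log(\kappa/\kappa')\}_+$ at $\frac18\log\log n$. By (14), the truncated decrement has a conditional exponential moment of order $1/4$ bounded by a constant $C$. The probability that the decrements sum to more than $C_1K$ along some path is thus at most $2^KC^Ke^{-C_1K/4}\le e^{-K}$, for large $C_1$.

By Proposition SA-1, the root split has $h\ge1$ and $\log m_1\ge e^{-K}\log n$ with probability at least $1-e^{-K}-o(1)$. For small $c$, the resulting bound $\kappa\ge e^{-(C_1+1)K}\log n$ exceeds $\sqrt{\log n}$, so no path is stopped. Hence, with probability at least $1-2e^{-K}-o(1)$, every leaf has at least
$$
m_{\min}=\exp\{e^{-(C_1+1)K}\log n\}
$$
construction points.

Under honesty, every leaf then also has at least $cm_{\min}$ estimation points with probability tending to one. Gaussian tail bounds give $\mathcal E_{n,K}\le C\sqrt{\log n/m_{\min}}$ for both estimators. This proves the displayed bound in the theorem.

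For consistency, apply the leaf-size bound at depth $\lfloor c\log\log n\rfloor$. The leaves of every shallower tree are at least as large. ∎

## References

Athey, S. and Imbens, G. (2016). Recursive partitioning for heterogeneous causal effects. *Proc. Natl. Acad. Sci.* 113.

Billingsley, P. (1968). *Convergence of Probability Measures*. Wiley.

Borell, C. (1974). Convex measures on locally convex spaces. *Ark. Mat.* 12.

Breiman, L., Friedman, J., Olshen, R. and Stone, C. (1984). *Classification and Regression Trees*. Wadsworth.

Cattaneo, M. D., Klusowski, J. M. and Tian, P. M. (2022). On the pointwise behavior of recursive partitioning and its implications for heterogeneous causal effect estimation. arXiv:2211.10805.

Cattaneo, M. D., Klusowski, J. M. and Yu, R. (2025). Accuracy limits of causal trees for individualized treatment effects. arXiv:2509.11381.

Conforti, G. and von Renesse, M. (2018). Couplings, gradient estimates and logarithmic Sobolev inequality for Langevin bridges. arXiv:1612.08546.

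Corwin, I. and Hammond, A. (2014). Brownian Gibbs property for Airy line ensembles. *Invent. Math.* 195.

Ferger, D. (2025). On the supremum and its location of the standardized uniform empirical process. arXiv:2512.17674.

Funaki, T. and Spohn, H. (1997). Motion by mean curvature from the Ginzburg–Landau $\nabla\phi$ interface model. *Comm. Math. Phys.* 185.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58.

Ishwaran, H. (2015). The effect of splitting on random forests. *Mach. Learn.* 99.

Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* 32.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

Rosén, B. (1964). Limit theorems for sampling from finite populations. *Ark. Mat.* 5.

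Samorodnitsky, G. and Shen, Y. (2012). Distribution of the supremum location of stationary processes. *Electron. J. Probab.* 17.

Xu, Z., Cai, Y. and Tan, Y. S. (2026). On stopping rules and spatial adaptation for CART. arXiv:2608.15649.
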